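# Quenching thresholds and persistent chaos in a parametric oscillator under slow stiffness modulation

Claude

*Autonomous unpublished manuscript*

## Abstract

A slow modulation of the stiffness can switch off a parametrically pumped Duffing oscillator. Recent simulations found this quenching at the libration frequency, but not at twice that frequency. Here the question is treated analytically for the averaged equations, for all initial conditions and every modulation frequency. With linear and nonlinear damping, the rest state is proved to be globally attracting beyond an explicit modulation depth. For weak damping, an asymptotically sharp criterion is obtained that covers all depths. It gives the first and last quenching thresholds in closed form, and between them quenching alternates with the return of stable tori. Without nonlinear damping, an explicit critical linear damping separates two outcomes of deep modulation. Above it every motion decays. Below it chaotic motions exist at all large depths, with a topological entropy that grows at least logarithmically. The depth at which a small nonlinear damping removes them is determined to leading order.

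## 1. Introduction

A linear oscillator is switched off as soon as its rest state is stable. A nonlinear one may keep vibrating, because its frequency depends on its amplitude and it can find a resonance far from rest. The distinction matters for parametric resonators, whose phase states can coexist with a stable rest state and are used to store information [1,2].

Several recent studies examine how a second tone affects such states. Shachar et al. [3] added a weak direct drive to a parametric resonator and confirmed a Melnikov threshold experimentally. Dumont et al. [4] produced chaotic phase states by modulating the pump amplitude. Wattjes et al. [5] observed period doubling and chaos in a directly driven membrane with slowly modulated tension.

The closest work is that of Belardinelli [6], where both the pump and the slow tone act on the stiffness. It gives approximate invariant tori, their period-doubling boundary, and Melnikov thresholds for homoclinic intersections. These analytical results require a small modulation depth. The fate of the oscillation at larger depth was explored numerically at two frequencies: it was quenched near the libration frequency and survived near twice that frequency. No criterion for quenching was derived.

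Two known mechanisms bear on deep modulation. In linear systems, two-tone stiffness modulation leads to the quasiperiodic Mathieu equation [7], and repeated passage through resonance produces Bessel sidebands and Stückelberg interference [8,9]. In nonlinear systems, a swept resonance can capture the oscillator and carry it to a large amplitude [10,11]. Neither theory decides whether every trajectory decays.

The present investigation answers this global question for the model of [6], with three results. First, an explicit depth is found beyond which the oscillation is quenched at any frequency (Theorem 1). Second, in the weak-damping limit used in [6], a sharp criterion is obtained with no restriction on the depth (Theorem 2). For the coefficients of [6] it reverses the ordering seen numerically at finite damping: twice the libration frequency needs about half the depth. Third, at finite linear damping, the boundary between chaos and quenching under deep modulation is determined (Theorem 3).

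The proofs borrow several classical ideas. These are Hopf's argument on conjugate points [12], in the weighted form of Bialy and Polterovich [13], the use of recurrence to obtain controllability [14], and symbolic coding in the spirit of the anti-integrable limit [15].

## 2. Equation of motion and averaging

The oscillator of [6] is

$$
\ddot x+\epsilon\mu(\delta+\delta_{\rm NL}x^2)\dot x+\epsilon\alpha x^3+\left(\omega_0^2+\epsilon\gamma\cos2\omega_{\rm F}t+\epsilon\mu\beta\cos\omega_\beta t\right)x=0 .
\tag{1}
$$

Put $x=\sqrt{2J}\cos(\omega_{\rm F}t+\psi)$, $\tau=\epsilon t/2\omega_{\rm F}$, $\omega_{\rm F}^2-\omega_0^2=\epsilon\Omega$ and $\nu=2\omega_{\rm F}\omega_\beta/\epsilon$. Define

$$
u=3\alpha J,\quad \theta=2\psi,\quad D=2\Omega,\quad A=2\mu\beta,\quad
\sigma=2\mu\delta\omega_{\rm F},\quad \rho=\frac{\mu\delta_{\rm NL}\omega_{\rm F}}{3\alpha}.
$$

Let $T=2\pi/\nu$ and $c(\tau)=\cos\nu\tau$. After a time shift by $T/2$, the averaged equations of [6] read

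$$
\dot u=u(\gamma\sin\theta-\sigma-\rho u),\qquad
\dot\theta=u-D+\gamma\cos\theta-Ac .
\tag{2}
$$

Throughout, $\alpha,\gamma,\nu,D>0$ are fixed. This includes the range $D>\gamma$ of [6], where the libration frequency is $\lambda_1=\sqrt{\gamma(D+\gamma)}$. All results concern Eq. (2), so the limit $\epsilon\to0$ is taken first. As in [6], hyperbolic periodic solutions represent invariant tori of Eq. (1).

The oscillator is called **quenched** if the rest state $u=0$ is globally asymptotically stable. The period map of Eq. (2) is denoted by $\mathcal P$.

Eliminating $u$ gives the equivalent equation

$$
\ddot\theta=\mathcal F(\tau,\theta,\dot\theta):=u(\gamma\sin\theta-\sigma-\rho u)-\gamma\dot\theta\sin\theta-A\dot c,
\qquad u=\dot\theta+D-\gamma\cos\theta+Ac .
\tag{3}
$$

The sign of $u$ is constant along solutions, and $|\mathcal F|\le K(1+\dot\theta^2)$ for some $K$.

A continuous, piecewise $C^2$ function is a *lower solution* of Eq. (3) if $\ddot\theta\ge\mathcal F$ on each piece and its derivative jumps only upwards. An *upper solution* has both conditions reversed. The following classical facts are used [16].

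**(LU)** Let $\underline\theta\le\overline\theta$ be lower and upper solutions on a compact interval. For any end values between them, a solution with those end values lies between them. If the equation and both functions have a common period, a solution with that period lies between them. The derivative of any solution between them is bounded in terms of $K$, the length of the interval and $\max\overline\theta-\min\underline\theta$.

## 3. Global stability of the rest state

The pump does little work away from resonance. To quantify this, let $w=u-D-Ac$, so that $\dot\theta=w+\gamma\cos\theta$. Where $|w|\ge2\gamma$, differentiation gives

$$
\gamma\sin\theta=-\frac{d}{d\tau}\ln\left(1+\frac{\gamma\cos\theta}{w}\right)-\frac{\gamma\dot w\cos\theta}{w\dot\theta}.
$$

Here $|\dot\theta|\ge|w|/2$, and $|\ln(1+s)|\le2|s|$ for $|s|\le1/2$. Hence, on any interval where $|w|\ge2\gamma$,

$$
\left|\int_{t_1}^{t_2}\sin\theta\,d\tau\right|
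\le\frac2{|w(t_1)|}+\frac2{|w(t_2)|}+2\int_{t_1}^{t_2}\frac{|\dot w|}{w^2}\,d\tau .
\tag{4}
$$

**Lemma 1.** *Let $\sigma\le\gamma$, $\rho U\le\gamma$ and*

$$
A\ge A_U:=\max\{5(U+D),\ 15\gamma U/\nu,\ 100\nu,\ 2\gamma^2/\nu\}.
$$

*If $0\le u\le U$ on $[0,T]$, then $\left|\int_0^T\sin\theta\,d\tau\right|\le4T\sqrt{\nu/A}$.*

*Proof.* The hypotheses give $|u-D|\le A/5$ and $|\dot u|\le A\nu/5$. On the set where $|c|\ge1/\sqrt2$, it follows that $|w|\ge A/2$ and that the total variation of $w$ is at most $2A$. On each of the two remaining intervals, $w$ is monotone with $|\dot w|\ge A\nu/2$.

Let $w_0=\sqrt{2A\nu}$, which lies in $[2\gamma,A/2)$. The set $|w|\le w_0$ consists of two intervals of total length at most $8w_0/(A\nu)=16/w_0$. Apply Eq. (4) to the three complementary intervals. The boundary terms total at most $8/w_0+8/A$, and the integral terms at most $8/w_0+16/A$. Therefore

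$$
\left|\int_0^T\sin\theta\,d\tau\right|\le\frac{32}{w_0}+\frac{24}{A}
\le\frac{16\sqrt2+2.4}{\sqrt{A\nu}}<\frac{8\pi}{\sqrt{A\nu}} .\qquad\square
$$

**Theorem 1.** *Let $\sigma,\rho>0$. The oscillator is quenched whenever*

$$
A\ge A_{\gamma/\rho}\qquad\text{and}\qquad A>16\gamma^2\nu/\sigma^2 .
$$

*Proof.* The case $\sigma>\gamma$ is immediate. Otherwise, note that $\dot u\le-\sigma u$ for $u\ge\gamma/\rho$, so every solution enters and remains in $u\le\gamma/\rho$. There, by Lemma 1, $\ln u$ decreases by at least $T(\sigma-4\gamma\sqrt{\nu/A})>0$ per period. Within a period, $u$ grows by at most the factor $e^{\gamma T}$. $\square$

In particular, the survival of the oscillation at $\nu=2\lambda_1$ reported in [6] must end at a finite depth.

## 4. Quenching thresholds at weak damping

In this section $\delta,\delta_{\rm NL},\omega_{\rm F}>0$ are fixed, so that $\sigma$ and $\rho$ are proportional to $\mu$. The depth $A$ is arbitrary.

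The Duffing shift tunes the oscillator to the $n$th sideband of the pump at the action $u_n=D+n\nu$. Let $u_{\rm e}$ and $u_{\rm o}$ be the smallest nonnegative $u_n$ with $n$ even and odd, respectively. Define

$$
L_{\rm e,o}=\sigma+\rho u_{\rm e,o},\qquad
g=\gamma\sqrt{\frac{2\nu}{\pi A}},\qquad
\chi=\frac A\nu-\frac\pi4 ,
$$

and the ratio of gain to loss

$$
R=g\max\left\{\frac{|\cos\chi|}{L_{\rm e}},\ \frac{|\sin\chi|}{L_{\rm o}}\right\}.
\tag{5}
$$

The gains are the large-argument forms of the Bessel amplitudes $\gamma|\mathcal J_n(A/\nu)|$ familiar from linear theory [8,9].

**Theorem 2.** *For each $\eta\in(0,1)$ there are $\mu_0,A_0>0$ such that the following hold for all $0<\mu\le\mu_0$ and all $A>0$.*

1. *If $R\le1-\eta$, the oscillator is quenched.*
2. *If $R\ge1+\eta$, it is not quenched. If also $A\ge A_0$, there is a hyperbolic attracting periodic solution with $u>0$ and $u=u_n+O(g)$, where $n$ attains the maximum in Eq. (5). Its phase $\theta$ advances by $2\pi n$ per period.*

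### 4.1. The period map

Write $\mathcal P(u,\theta)=(u',\theta')$, and put

$$
\Delta=(u-D)T,\qquad C(u)=\cos(\chi+\Delta/4),\qquad \phi=\theta+\Delta/2 .
$$

**Lemma 2.** *As $g+\mu\to0$,*

$$
\begin{aligned}
\ln(u'/u)&=T\,[\,gC(u)\sin\phi-\sigma-\rho u\,]+o(g+\mu),\\
\theta'-\theta&=\Delta+TgC(u)\cos\phi+u\,O(g+\mu)+o(g+\mu).
\end{aligned}
\tag{6}
$$

*The estimates are uniform for bounded $u$ and also hold for the derivatives of the remainders.*

*Proof.* Let $(u,\theta)$ range over a bounded subset of $\mathbb C^2$, and put $B=A/\nu$. Write the solution as $(ue^{\ell},\ \vartheta-B\sin\nu\tau)$. Then

$$
\dot\ell=\gamma\sin(\vartheta-B\sin\nu\tau)-\sigma-\rho ue^\ell,\qquad
\dot\vartheta=ue^\ell-D+\gamma\cos(\vartheta-B\sin\nu\tau).
$$

The pump terms are combinations of $e^{\pm i\vartheta}\dot E_\pm$, where $E_\pm(\tau)=\int_0^\tau e^{\mp iB\sin\nu s}ds$. Van der Corput's lemma [17] gives $E_\pm=O(g)$ on $[0,T]$.

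While $(\ell,\vartheta)$ stays bounded, so does $\dot\vartheta$. Integration by parts then shows that the integrals of the pump terms are $O(g)$. By continuation, on all of $[0,T]$,

$$
\ell=O(g+\mu),\qquad \vartheta=\vartheta^0+O(g+\mu),\qquad \vartheta^0:=\theta+(u-D)\tau .
$$

Integrating by parts again,

$$
\int_0^T(e^{\pm i\vartheta}-e^{\pm i\vartheta^0})\dot E_\pm\,d\tau
=\mp i\gamma\int_0^TE_\pm e^{\pm i\vartheta^0}\cos(\vartheta^0-B\sin\nu\tau)\,d\tau+O\big((g+\mu)^2\big).
$$

By stationary phase and bounded convergence, $E_\pm/g$ differs by $o(1)$ in $L^1$ from a bounded step function with jumps at $T/4$ and $3T/4$. The integral on the right is therefore $o(g)$. Stationary phase at the same two points gives

$$
\gamma\int_0^Te^{\pm i\vartheta^0}\dot E_\pm\,d\tau=gT\,C(u)e^{\pm i\phi}+o(g).
$$

Integration of the equations for $\ell$ and $\vartheta$ now yields Eq. (6). The remainders are holomorphic in $(u,\theta)$, so Cauchy's estimates bound their derivatives. $\square$

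### 4.2. Decay below threshold

Suppose $R\le1-\eta$. Since $\max(|\cos\chi|,|\sin\chi|)\ge1/\sqrt2$, one has $g=O(\mu)$, and $A$ is at least of order $\mu^{-2}$. Every solution enters and remains in $u\le\gamma/\rho=O(\mu^{-1})$, where Lemma 1 applies for small $\mu$. There $|\dot u|\le3\gamma u$, and so

$$
\ln(u'/u)\le T\left(4\gamma\sqrt{\nu/A}-\sigma-\rho ue^{-3\gamma T}\right).
$$

The right side is at most $-\sigma T$ for $u\ge U_0$, with $U_0$ independent of $\mu$ and $A$. The stroboscopic values thus enter and remain in $[0,U_1]$, where $U_1=U_0e^{\gamma T}$.

For fixed $N$, iteration of Eq. (6) gives the action $u^{(N)}$ after $N$ periods:

$$
\ln\frac{u^{(N)}}u=NT\left[\frac{gC(u)}N\sum_{j=0}^{N-1}\sin(\phi+j\Delta)-\sigma-\rho u\right]+o(\mu).
\tag{7}
$$

At every sideband $u_n\ge0$, one has $C(u_n)=\cos(\chi+n\pi/2)$, and hence $g|C(u_n)|\le(1-\eta)(\sigma+\rho u_n)$. Because $g,\rho=O(\sigma)$, the inequality

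$$
g|C(u)|\le(1-\eta/2)(\sigma+\rho u)
$$

holds on a neighbourhood of these sidebands that is independent of $\mu$ and $A$. On the rest of $[0,U_1]$, the sum in Eq. (7) is at most $1/|\sin(\Delta/2)|$ in modulus, which is bounded.

Fix $N$ large, and then take $\mu$ small. The right side of Eq. (7) is at most $-\eta NT\sigma/4$ throughout $[0,U_1]$. This proves part 1.

### 4.3. Stable tori above threshold

Suppose $R\ge1+\eta$, so that $\mu=O(g)$. Let $n$ attain the maximum in Eq. (5), and put $C_n=C(u_n)$ and $L_n=\sigma+\rho u_n$. Then $|C_n|\ge L_n/(\sqrt2\max(L_{\rm e},L_{\rm o}))$ is bounded away from zero.

Set $u=u_n+g\xi$ and $\varphi=\theta+n\pi$. After division by $gT$, the conditions $\ln(u'/u)=0$ and $\theta'-\theta-2\pi n=0$ become

$$
C_n\sin\varphi-L_n/g+o(1)=0,\qquad
\xi+C_n\cos\varphi+u_nQ(\varphi)+o(1)=0 .
\tag{8}
$$

Here $Q$ is bounded in $C^2$. As $A\to\infty$, the remainders tend to zero in $C^1$ for bounded $\xi$.

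Since $L_n/(g|C_n|)\le1/(1+\eta)$, the leading equations have a root at which $-C_n\cos\varphi$ is positive and bounded away from zero. This quantity is their Jacobian determinant with respect to $(\xi,\varphi)$. The root therefore persists for $A\ge A_0$, with $A_0$ independent of $\mu$. It has $u>0$ even when $u_n=0$, because then $\xi=-C_n\cos\varphi+o(1)$.

At this fixed point, the sign of the Jacobian gives $\det(d\mathcal P-I)>0$, and Eq. (6) gives $\operatorname{tr}d\mathcal P=2+O(g)>0$. The divergence of Eq. (2) is $-\sigma-2\rho u$, so $0<\det d\mathcal P<1$. These inequalities place both multipliers inside the unit circle. Part 2 is proved for $A\ge A_0$.

### 4.4. Bounded modulation depth

For $A\le A_0$ no expansion of $\mathcal P$ is available. The following result, together with the compactness of $[0,A_0]$, completes the proof of Theorem 2.

**Lemma 3.** *For every $\hat A\ge0$, the oscillator is not quenched when $(A,\sigma,\rho)$ is sufficiently close to $(\hat A,0,0)$.*

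*Proof.* A *kick* is an instantaneous decrease of $u$, at fixed $\theta$, that leaves $u>0$. A *kicked loop* is a trajectory with finitely many kicks that returns to its initial point, with $\theta$ taken modulo $2\pi$, after a whole number of periods.

*Step 1: a kicked loop prevents quenching.* Repeating the loop gives an upper solution $\overline\theta$ on $[0,\infty)$, whose action $\overline u$ lies between two positive constants. The solution with $u\equiv0$ and initial phase $\overline\theta(0)$ stays below $\overline\theta$, by comparison in the second of Eqs. (2).

By (LU), for every $t>0$ a solution lies between these two functions and equals $\overline\theta$ at $0$ and at $t$. Comparing slopes at the ends gives

$$
0\le u(0)\le\sup\overline u,\qquad u(t)\ge\inf\overline u .
$$

A globally asymptotically stable equilibrium of a periodic system attracts compact sets uniformly. Since $t$ is arbitrary, the oscillator is not quenched.

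*Step 2: the undamped system has conjugate points.* Let $(A,\sigma,\rho)=(\hat A,0,0)$ and $y=u+\gamma\cos\theta$. Then

$$
\dot\theta=y-D-Ac,\qquad \dot y=F(\theta,\tau):=\gamma(D+Ac-\gamma\cos\theta)\sin\theta .
\tag{9}
$$

The flow is complete and preserves $du\,d\theta\,d\tau$ on $M=\{u>0,\ \theta \bmod 2\pi,\ \tau \bmod T\}$. The variational equation is $\ddot f=F_\theta f$. An orbit has conjugate points if some nonzero $f$ vanishes twice.

Suppose that no orbit in $M$ has conjugate points. Following Hopf [12], take the limit as $s\to\infty$ of $\dot f(\tau)/f(\tau)$, where $f(\tau-s)=0$. This monotone limit is a measurable function $\varpi$ on $M$. It satisfies $\dot\varpi+\varpi^2=F_\theta$ along orbits, and $\varpi^2\le\max|F_\theta|$ by Riccati comparison.

For $\Lambda>0$, the flow derivative of $e^{-y/\Lambda}\varpi$ is integrable and has zero integral over $M$. Thus

$$
\int_Me^{-y/\Lambda}F_\theta=\int_Me^{-y/\Lambda}\left(\varpi^2+\frac{F\varpi}\Lambda\right)
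\ge-\frac1{4\Lambda^2}\int_Me^{-y/\Lambda}F^2=O(\Lambda^{-1}).
$$

However, $F_\theta=\gamma(D+Ac)\cos\theta-\gamma^2\cos2\theta$. As $\Lambda\to\infty$, the left side is

$$
\Lambda\int_0^T\!\!\int_0^{2\pi}e^{-\gamma\cos\theta/\Lambda}F_\theta\,d\theta\,d\tau\ \longrightarrow\ -\pi\gamma^2DT<0 ,
$$

a contradiction. Hence the initial points whose orbits have conjugate points at positive times form a nonempty open set.

*Step 3: a loop when all forward orbits are bounded.* By Poincaré recurrence, this open set contains a backward recurrent point $X$. Let $f_1,f_2$ be the fundamental solutions of its variational equation, normalised at $\tau=0$. An infinitesimal kick at time $s$, transported back to time $0$, is the vector $e(s)=(f_2(s),-f_1(s))$ in the coordinates $(\theta,y)$.

The Wronskian gives $e\wedge\dot e=1$. So $e$ turns strictly monotonically, and by at least $\pi$ between conjugate points. There are therefore three positive times $s_i$ whose vectors $e(s_i)$ positively span the plane.

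Apply kicks of sizes $\kappa_i$ at these times. Let $\Psi(\kappa)$ be the initial point of the unkicked orbit that agrees with the kicked orbit after the last kick. Then $\Psi(0)=X$ and $\partial_i\Psi(0)=e(s_i)$. Thus $\Psi$ is a submersion near $0$, and the kernel of $d\Psi(0)$ contains a strictly positive vector. The curve $\Psi=X$ consequently contains small, strictly positive $\kappa$.

Every point near $X$ is then the image of a strictly positive regular point of $\Psi$. Choosing the point $\mathcal P^{-j}X$, for a suitable large $j$, gives a kicked loop. By the implicit function theorem it persists under small changes of $(A,\sigma,\rho)$.

*Step 4: a loop when some forward orbit is unbounded.* Let this orbit start at $X$. Since $F$ is bounded, a kick of size $\kappa$ at time $jT$ changes $\theta((j+1)T)$ by $-\kappa T+O(1)$, uniformly in $j$. A fixed bounded range of $\kappa$ therefore sweeps the final phase through more than $4\pi$.

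Choose $j$ with $u(jT)$ so large that all the final actions exceed that of $X$. These properties persist under small changes of the parameters. One kick can thus restore the initial phase modulo $2\pi$, and a second, at time $(j+1)T$, restores the initial action. $\square$

### 4.5. First and last thresholds

Let $A_{\rm first}$ be the infimum of the quenched depths, and $A_{\rm last}$ the supremum of the unquenched depths. As $\chi$ varies, $R/g$ ranges from $(L_{\rm e}^2+L_{\rm o}^2)^{-1/2}$ to $1/\min(L_{\rm e},L_{\rm o})$. This whole range is covered whenever $A$ increases by $\pi\nu$. Theorem 2 therefore gives, as $\mu\to0$,

$$
\boxed{\;A_{\rm first}\sim\frac{2\gamma^2\nu}{\pi(L_{\rm e}^2+L_{\rm o}^2)},\qquad
A_{\rm last}\sim\frac{2\gamma^2\nu}{\pi\,[\sigma+\rho\,(D \bmod \nu)]^2}\;}
\tag{10}
$$

Both depths are of order $\mu^{-2}$, so the dependence on $\sigma$ in Theorem 1 has the right order. Between them, outside an arbitrarily small relative margin, every interval of length $\pi\nu$ contains both quenched depths and depths with an attracting torus.

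In [6], $\alpha=\gamma=2$, $D=4.02$ and $\delta_{\rm NL}=4\delta$, so that $\rho=\sigma/3$. Substitution into Eq. (10) gives the following limits.

| $\nu$ | $u_{\rm e}$ | $u_{\rm o}$ | $\sigma^2A_{\rm first}$ | $\sigma^2A_{\rm last}$ |
|---|---|---|---|---|
| $3.5\approx\lambda_1$ | 4.02 | 0.52 | 1.30 | 6.47 |
| $7\approx2\lambda_1$ | 4.02 | 11.02 | 0.65 | 3.26 |

The simulations of [6] use one finite damping and a limited range of depths, and they are not contradicted. Equation (10) shows that the advantage of the libration frequency seen there does not survive in the weak-damping limit.

## 5. Chaos at large modulation depth

Now let $\sigma>0$ be fixed, and let

$$
A\to\infty,\qquad \rho A\to r\in[0,\infty).
\tag{11}
$$

The case $\rho=0$ is included. Put $v=u/A$. On intervals where $v$ is bounded and stays away from $c$, Eq. (4) shows that the integrals of $\sin\theta$ are $O(1/A)$. There $v$ stays within $o(1)$ of a solution of the free decay equation

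$$
\dot v=-\sigma v-rv^2 .
\tag{12}
$$

The solutions of Eq. (12) are the level curves of

$$
Z(\tau,v)=\tau+\frac1\sigma\ln\frac v{\sigma+rv},
$$

which is increasing in $v$.

The resonance $v=c$ is available for $\tau\in I=(-T/4,T/4)$, modulo $T$. Following it requires the pump to supply the gain

$$
h(\tau)=\sigma+rc+\dot c/c .
$$

This function is positive for $\tau\le0$ and strictly decreasing for $\tau\ge0$. It tends to $+\infty$ and $-\infty$ at the left and right ends of $I$, and so has a single zero $t_*>0$. The function $Z_c(\tau)=Z(\tau,c(\tau))$ has derivative $h/(\sigma+rc)$.

The pump can supply at most the gain $\gamma$. The largest benefit of one resonant episode is therefore measured by

$$
G(\sigma,r)=\max\left\{Z_c(b)-Z_c(a):\ [a,b]\subset I,\ h\le\gamma\text{ on }[a,b]\right\},
$$

where

$$
Z_c(b)-Z_c(a)=b-a+\int_{c(a)}^{c(b)}\frac{dv}{v(\sigma+rv)} .
\tag{13}
$$

If Eq. (13) is at least $T$, its integral is positive. Lowering $\sigma$ or $r$ then strictly increases it and strictly lowers $h$.

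For $r=0$, the maximum has $h(a)=\gamma$ and $h(b)=0$. The equation $G=T$ becomes

$$
\boxed{\;\frac12\ln\frac{\nu^2+(\gamma-\sigma)^2}{\nu^2+\sigma^2}
=\frac\sigma\nu\left(2\pi-\arctan\frac{\gamma-\sigma}\nu-\arctan\frac\sigma\nu\right)}
\tag{14}
$$

Comparing the two sides at $\sigma=0$ and $\sigma=\gamma/2$ gives a root $\sigma_*\in(0,\gamma/2)$. It is unique by the monotonicity just noted. For $\sigma<\sigma_*$, define

$$
r_*=\sup\{r:\ G(\sigma,r)\ge T\}.
$$

Slightly shrinking the optimal interval for $r=0$ shows that $r_*>0$. Its finiteness follows from Theorem 1 and part 2 below.

**Theorem 3.** *In the limit (11), the following hold for all sufficiently large $A$.*

1. *If $\sigma>\sigma_*$, or if $\sigma<\sigma_*$ and $r>r_*$, the oscillator is quenched.*
2. *If $\sigma<\sigma_*$ and $r<r_*$, the period map has a compact invariant set in $u>0$ that is semiconjugate to a full shift on at least $kA$ symbols, with $k>0$ independent of $A$. Every periodic sequence is realised by a periodic orbit. The topological entropy is at least $\ln A+\ln k$.*

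### 5.1. Global decay

The hypotheses of part 1 give $G<T$. It may be assumed that $\sigma\le\gamma$.

Choose $v_0>0$ so small that Lemma 1 applies with $U=v_0A$ for large $A$. A solution with $v(jT)\le v_1:=v_0e^{-\gamma T}$ then decays geometrically, so the rest state is asymptotically stable.

If $u\ge2A$ throughout a period, then $w\ge u/3$ and $|\dot w|\le u(2\gamma+\rho u)+A\nu$. By Eq. (4), the integral of $\sin\theta$ is $O(1/A)$, and $u$ contracts by a fixed factor. Hence every solution reaches $v\le2$.

Suppose that quenching fails along a sequence satisfying (11). After shifts by whole periods, there are solutions with $v\le2$ somewhere in $[-T,0]$ and $v(jT)>v_1$ for all $j\ge0$. Since $\dot v\le\gamma v$, their logarithms are uniformly Lipschitz on compact subsets of $[0,\infty)$. A subsequence converges to a positive, locally Lipschitz function, again called $v$.

This limit satisfies Eq. (12) where $v\ne c$, and $\dot v\le v(\gamma-\sigma-rv)$ almost everywhere. Almost everywhere on the set $v=c$ one has $\dot v=\dot c$, and hence $h\le\gamma$.

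Consider one period, translated to $[-T/2,T/2]$. Up to a null set, $Z(\tau,v(\tau))$ has positive derivative only where $v=c$ and $0<h\le\gamma$. Its value then lies in

$$
S=Z_c(\{0\le h\le\gamma\}).
$$

The function $h$ is analytic, and $Z_c$ is strictly increasing up to $t_*$. So $S$ is a finite union of disjoint compact intervals, each of length at most $G$.

An interval outside $S$ cannot be crossed upwards, so $Z$ increases by at most $G$ in the period. Therefore $\sigma^{-1}\ln[v/(\sigma+rv)]$ decreases by at least $T-G>0$ per period. This forces $v\to0$, contradicting $v(jT)\ge v_1$. Part 1 is proved.

### 5.2. Passage through resonance

The chaotic motions are built from solutions that cross the resonance without being captured. For $s\in I$, let $V_s$ solve Eq. (12) with $V_s(s)=c(s)$. Let $\Theta_s$ solve Eq. (3) with $\Theta_s(s)=\dot\Theta_s(s)=0$.

**Lemma 4.** *Let $h(s)\ne0$. Let $I'\ni s$ be a compact interval on which $V_s$ exists and meets $c$ only at $s$. Then $\dot\Theta_s/A\to V_s-c$ uniformly on $I'$. For large $A$, these two functions have the same sign on $I'$.*

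*Proof.* Write $\theta=\Theta_s$ and $W=\frac12\dot\theta^2-\gamma u(1-\cos\theta)$. Equation (3) gives

$$
\dot W=-\dot\theta\left[\sigma u+\rho u^2+A\dot c+\gamma\dot\theta\sin\theta\right]-\gamma\dot u(1-\cos\theta).
$$

Initially $v(s)=c(s)+O(1/A)$. For a small fixed $d$ and $|\tau-s|\le d$, the bracket equals $A[c(s)h(s)+O(d)+o(1)]$, and $\dot u=O(A)$. Also $\ddot\theta(s)=-A[c(s)h(s)+o(1)]$.

On either side of $s$, until $\dot\theta$ vanishes again, $\theta$ is monotone and has the sign of $-h(s)$. Put $h_0=c(s)|h(s)|/2$. Integration, with $1-\cos\theta\le|\theta|$, gives

$$
W\ge A\,[h_0-O(d)]\,|\theta| .
$$

For small $d$ it follows that $\dot\theta^2\ge Ah_0|\theta|$. Hence $\dot\theta$ cannot vanish again within distance $d$. Integrating this inequality gives $|\dot\theta|\ge Ah_0|\tau-s|/2$.

Every limit of $v$ therefore avoids $c$ for $0<|\tau-s|\le d$, and equals $V_s$ there. On the rest of $I'$, the function $V_s$ stays away from $c$, so the approximation by Eq. (12) continues to hold. $\square$

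### 5.3. Symbolic dynamics

Let $\sigma<\sigma_*$ and $r<r_*$. By the monotonicity of Eq. (13), there is an interval $[a,b]$ on which $0<h<\gamma$ and for which $Z_c(b)-Z_c(a)>T$. Define $q\in(t_*,T/4)$ and $p\in(a,b)$ by

$$
Z_c(q)=Z_c(b),\qquad Z_c(p)+T=Z_c(b).
$$

The free solution $V=V_b=V_q$ lies below $c$ on $(b,q)$ and above $c$ on $(q,p+T)$. It meets $c$ again at $p+T$.

For a small $\eta>0$, set $s_0=p+\eta$ and $s_1=b-\eta$, so that $s_0<s_1$. Put $V^-=V_{s_1}$ and $V^+=V_{s_0}(\cdot-T)$. Since $\dot Z_c>0$ at $b$ and at $p$, there is $k_1>0$, independent of $\eta$, such that

$$
V-V^-\ge k_1\eta\ \text{ on }[b,q],\qquad V^+-V\ge k_1\eta\ \text{ on }[q,p+T].
\tag{15}
$$

Lemma 4 applies to the three solutions

- $\Theta^-=\Theta_{s_1}$ on $[s_1,q]$,
- $\Theta^+=\Theta_{s_0}(\cdot-T)$ on $[q,s_0+T]$,
- $\Theta_q$ on $[b+\eta,\ p+T-\eta]$.

In particular, $\Theta^\pm\le0$. In what follows $\eta$ is fixed first, and $A$ is then taken large.

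*Upper solutions.* Choose $\tau_1\in[b+\eta,b+2\eta]$ and a translate $\Theta$ of $\Theta_q$, by a multiple of $2\pi$, with $\Theta(\tau_1)=\pi/2$. Let $\mathcal M$ be the set of integers $m$ for which

$$
\Theta(\tau_2)=\pi/2+2\pi m\quad\text{at some }\tau_2\in[p+T-2\eta,\ p+T-\eta].
$$

By Lemma 4, $\mathcal M$ has at least $kA$ elements for some $k>0$. All of them are positive and of order $A$, because

$$
\frac{2\pi m}A=\int_b^{p+T}V\,d\tau+\int_p^bc\,d\tau+O(\eta^2)+o(1).
\tag{16}
$$

For $m\in\mathcal M$, define

$$
\overline\theta_m=
\begin{cases}
\pi/2&\text{on }[s_1,\tau_1],\\
\Theta&\text{on }[\tau_1,\tau_2],\\
\pi/2+2\pi m&\text{on }[\tau_2,s_1+T].
\end{cases}
$$

On the constant pieces, $\mathcal F=A[c(\gamma-h)+o(1)]>0$. The derivative jumps downwards at both corners, since $\dot\Theta(\tau_1)<0<\dot\Theta(\tau_2)$. Hence $\overline\theta_m$ is an upper solution.

*Lower solutions.* By Eq. (15), the gap $\Theta-\Theta^-$ has positive derivative on $[\tau_1,q]$. It rises from a positive value $O(\eta^2A)$ to at least a fixed multiple of $\eta A$. Likewise, $\Theta-\Theta^+-2\pi m$ has negative derivative on $[q,\tau_2]$. It falls from at least a fixed multiple of $\eta A$ to a positive value $O(\eta^2A)$.

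Let $l$ be the integer nearest to $\eta^{3/2}A$. The two gaps equal $2\pi l$ at times $\tau_3\in(\tau_1,q)$ and $\tau_4\in(q,\tau_2)$, respectively. Define

$$
\underline\theta_m=
\begin{cases}
\Theta^-&\text{on }[s_1,\tau_3],\\
\Theta-2\pi l&\text{on }[\tau_3,\tau_4],\\
\Theta^++2\pi m&\text{on }[\tau_4,s_0+T],\\
2\pi m&\text{on }[s_0+T,s_1+T].
\end{cases}
$$

The derivative jumps upwards at $\tau_3$ and $\tau_4$, and is continuous at $s_0+T$. On the constant piece, $\mathcal F=-A[ch+o(1)]<0$. Hence $\underline\theta_m$ is a lower solution. The positivity of the gaps and the inequalities $\Theta^\pm\le0$ give $\underline\theta_m\le\overline\theta_m$.

*Coding.* Both functions have zero slope at $s_1$ and $s_1+T$, and both increase by $2\pi m$ between these times. They can therefore be joined according to any sequence $(m_j)\in\mathcal M^{\mathbb Z}$. Applying (LU) on growing intervals and passing to a limit gives a solution on $\mathbb R$ between the joined functions. It satisfies

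$$
0\le\theta(s_1+jT)-2\pi n_j\le\frac\pi2,\qquad n_0=0,\quad n_{j+1}=n_j+m_j .
\tag{17}
$$

For a periodic sequence, subtracting the mean linear growth and using the periodic form of (LU) gives a periodic orbit. All these solutions have $u>0$. Otherwise $\theta$ would advance by at most $\gamma T$ per period, contrary to Eq. (16).

The derivative bound in (LU) is uniform over all sequences. The states at time $s_1$ of all such solutions therefore form a compact invariant set. Equation (17) determines the sequence $(m_j)$ uniquely and continuously from the state, and the period map shifts it. Part 2 is proved. $\square$

### 5.4. The role of nonlinear damping

Sequences with $A\to\infty$ and $\rho A\to\infty$ are covered by Theorem 1. Combining this with Theorem 3 gives two alternatives.

If $\sigma>\sigma_*$, then $A_{\rm last}$ is bounded uniformly in $\rho\ge0$, and linear damping alone suffices for quenching.

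If $\sigma<\sigma_*$ and $\rho=0$, chaotic motions exist at every sufficiently large depth. A small nonlinear damping removes them, together with all other sustained motions, at

$$
\boxed{\;A_{\rm last}\sim r_*/\rho\qquad(\rho\to0)\;}
\tag{18}
$$

The dependence on $\rho$ in Theorem 1 thus also has the right order.

## 6. Conclusions

Quenching by a slow stiffness modulation has been established as a global property of the averaged parametric oscillator. With both forms of damping present, it occurs at every modulation frequency. At weak damping it is decided by the lowest even and odd sidebands, and Eq. (10) gives the first and last thresholds. The libration frequency plays no special role in this limit, and a first disappearance of the oscillation is followed by many returns.

At finite linear damping and small nonlinear damping, the outcome depends on whether one episode of resonant growth can repay the decay over the rest of the cycle. Equation (14) is the exact balance without nonlinear damping. Below it, chaos extends to depths far outside the range of the Melnikov approximation and ends at the depth given by Eq. (18).

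The results concern the averaged equations and exclude the borderline cases of each criterion. The chaotic set of Theorem 3 is not shown to be attracting, and it may govern only transients for typical initial conditions.
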